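# The β-transformation with a hole: a short proof by first return

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark described the holes $(a,b)$ for which the β-transformation has a surviving orbit, uncountably many surviving orbits, or surviving cycles of all large periods. We give a short proof. A first-return argument reduces every hole to a problem about two affine contractions, and one three-way recursion solves that problem for all three properties. The result is a single formula for the three boundaries, proved without balanced words or any outside result. Clark's list of maximal extremal pairs is then read off from it.

## 1. Introduction

Fix $\beta\in(1,2)$. Define $f:(0,1]\to(0,1]$ by $f(x)=\beta x$ for $x\le1/\beta$ (digit 0) and $f(x)=\beta x-1$ for $x>1/\beta$ (digit 1). The digit sequence of the orbit of $x$ is its *expansion*, and such sequences are *admissible*. Put
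$$J(a,b)=\{x: f^n(x)\notin(a,b)\text{ for all }n\ge0\}.$$
Let $D_0$, $D_1$, $D_2$ be the sets of $(a,b)\in[0,1)^2$ for which $J(a,b)$ is, respectively, nonempty, uncountable, or contains cycles of all large least periods.

Using $f$ instead of $\beta x\bmod 1$ on $[0,1)$ changes only orbits through $1/\beta$, so it changes neither $D_1$ nor $D_2$. It matches Clark's practice of working in the closed β-shift and ignoring orbits that end at 0. To count those orbits too, add to $D_0$ all holes not containing $1/\beta$.

**Previous work.** For $\beta=2$, Glendinning and Sidorov [GS] described $D_0$ and $D_1$, and Hare and Sidorov [HS] described $D_2$. Clark [C, Theorem 5.1] treated $\beta<2$. That proof transfers the doubling-map arguments pair by pair, using the order structure of balanced orbits. It then constructs further Farey trees, proves their pairs maximal, and fits the trees together. I know of no other proof.

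The simplest treatment I know of the results of [GS] is by Komornik, Steiner and Zou [KSZ], who also simplify Labarca and Moreira [LM]. The moves $L,M,R$ below are their substitutions. Holes $(0,b)$ were studied by Kalle, Kong, Langeveld and Li [KKLL], and Allaart and Kong [AK] found the critical value, our $\tau_1$. Our windows are, up to endpoints, the gaps of the bifurcation set in [KKLL]. The sequences in Lemma 1(b), and the use of coprime lengths, come from [GS, HS].

**What is new.**

- Lemma 6 reduces any hole with $a\le1/\beta$ to two-block problems. It replaces Clark's separate treatment of balanced pairs, their shifts and the unbalanced pairs.
- The recursion runs on real numbers with the hole fixed. It needs no admissibility checks and handles $D_0,D_1,D_2$ together.
- The resulting formula, Theorem A, holds for every $a$. This includes limit points of the plateaus, and small $a$, where one clause of [C] needs correcting (see the remark after Theorem B).

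Sections 3 and 4 prove Theorem A from scratch. Section 5 translates it into Clark's terms.

## 2. Statements

### The recursion

A word $w=w_1\dots w_n$ acts on $\mathbb R$ by $wz=\sum_j w_j\beta^{-j}+\beta^{-n}z$. An infinite sequence, admissible or not, also stands for its value in base $\beta$. The signs $<,\le$ compare values, and $\preceq$ is the lexicographic order. The fixed point of $w$ is $w^\infty$, and
$$wz\text{ lies strictly between }z\text{ and }w^\infty\text{ unless }z=w^\infty.\tag{1}$$

A *pair* $(s,t)$ consists of two words with $s^\infty<t^\infty$. An infinite product of $s$ and $t$ lies in $[s^\infty,t^\infty]$, and in the interior if both blocks occur. We always write
$$S=st,\qquad T=ts,\qquad\text{so that}\qquad S^\infty=sT^\infty<T^\infty=tS^\infty .$$
Put $I(s,t)=(sts^\infty,st^\infty]$ and $H(s,t)=[ts^\infty,tst^\infty]$. A pair has three *children*, which are again pairs:

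| move | child | $I$ | $H$ |
|---|---|---|---|
| $L$ | $(s,T)$ | $(sts^\infty,\ S^\infty]$ | $[ts^\infty,\ TS^\infty]$ |
| $M$ | $(S,T)$ | $(STS^\infty,\ ST^\infty]$ | $[TS^\infty,\ TST^\infty]$ |
| $R$ | $(S,t)$ | $(ST^\infty,\ st^\infty]$ | $[T^\infty,\ tst^\infty]$ |

These intervals lie, in this order, inside $I(s,t)$ and $H(s,t)$. Both $I(s,t)$ and $H(s,t)$ have length $\beta^{-|st|}(t^\infty-s^\infty)$, which tends to 0 under repeated moves.

Let $u$ be a word containing a 1, and let $a\in I(0,u)$, that is, $u0^\infty<\beta a\le u^\infty$. Define $\psi_i^u(a)$ for $i=0,1,2$ by starting at $(s,t)=(0,u)$ and repeating the following rule.

> **Rule.** If $a<S^\infty$, move by $L$. If $a>ST^\infty$, move by $R$. Otherwise:
> - for $i=0$, stop with value $T^\infty$;
> - for $i=2$, stop with value $TS^\infty$;
> - for $i=1$, stop with value $TS^\infty$ if $a\le STS^\infty$, and move by $M$ if not.

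If the rule never stops, the value is the common point of the intervals $H$. Every pair visited satisfies $a\in I$ and $\psi_i^u(a)\in H$.

### The formula

Given $y\in(0,1]$, take the least $q\ge1$ with $f^q(y)\le y$, if there is one. Let $u$ consist of the first $q$ digits of $y$; it contains a 1. We then say that $y$ lies in the *window* $W_u$. By Lemma 5, a nonempty window is an interval
$$W_u=(l_u,r_u],\qquad l_u=u0^\infty,\quad r_u\le u^\infty .$$
For example, $W_1=(1/\beta,1]$.

**Theorem A.** *Put $\tau_i=\beta\,\psi_i^1(1/\beta)-1$. For $0\le a\le1/\beta$ put*
$$\Psi_i(a)=\begin{cases}\max\{\tau_i,\ \psi_i^u(a)\}&\text{if }\beta a\in W_u,\\ \max\{\tau_i,\ \beta a\}&\text{if $\beta a$ lies in no window.}\end{cases}$$
*Let $a<b<1$. Then $(a,b)\in D_i$ if $b<\Psi_i(a)$, and $(a,b)\notin D_i$ if $b>\Psi_i(a)$. Every hole with $a>1/\beta$ belongs to all three sets.*

### Clark's form

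Two classical facts are needed, only for the translation.

*Parry's criterion* [P]. Expansions are ordered lexicographically as their points are. A sequence is admissible exactly when it does not end in $0^\infty$ and all its tails are $\preceq d$, the expansion of 1.

*Balanced words* [Lo, Ch. 2; BLRS]. Let $X_\gamma$ be the orbit closure of $(\lfloor n\gamma\rfloor-\lfloor(n-1)\gamma\rfloor)_{n\ge1}$. This sequence is the least element of $X_\gamma$, and replacing floors by ceilings gives the greatest. For rational $\gamma$ the least element is $u_\gamma^\infty$. Here $u_0=0$, $u_1=1$, and $u_\gamma=u_{\gamma_1}u_{\gamma_2}$, where $\gamma_1<\gamma_2$ are the Farey parents of $\gamma$. Each $u_\gamma$ is a Lyndon word: every proper suffix is greater than the prefix of the same length.

The greatest element of $X_\gamma$ is increasing and left-continuous in $\gamma$. Hence there is $\gamma(\beta)\in(0,1)$ such that $X_\gamma$ is admissible exactly for $0<\gamma\le\gamma(\beta)$. Taking $\gamma_1=0$ when $\gamma=1$, put
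$$m=\min X_{\gamma(\beta)},\qquad \mathcal U=\{u_\gamma:\ \gamma\in\mathbb Q\cap(0,1],\ \gamma_1\le\gamma(\beta)<\gamma\}.$$

Up to rotation, the words of the *Farey tree with roots $0,u$* are the $u_\gamma$, $0<\gamma<1$, with $u$ substituted for 1. The greatest and least rotations of $w$ beginning with $p$ are written $p\text{-max}(w)$ and $p\text{-min}(w)$.

We identify an *extremal pair* with a gap $(a,b)$ between adjacent points of a cycle. It is *maximal* if no orbit lies in $(0,a)$, no orbit lies in $(b,1]$, and no gap of a cycle properly contains it.

A *descendant* of $(0,u)$ is a pair $(S,T)$ reached by finitely many moves, the last being $M$. It is *primary* if no earlier move is $M$. By induction, $S$ begins with $0u$ and $T$ with $u0$. Let $\Gamma_i^u$ be the closure of the union of the following polygonal paths:

- $i=0$: $(S^\infty,TS^\infty)\to(S^\infty,T^\infty)\to(ST^\infty,T^\infty)$, over primary pairs;
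- $i=1$: $(S^\infty,TS^\infty)\to(STS^\infty,TS^\infty)$ and $(ST^\infty,TST^\infty)\to(ST^\infty,T^\infty)$, over all descendants;
- $i=2$: $(S^\infty,TS^\infty)\to(ST^\infty,TS^\infty)\to(ST^\infty,T^\infty)$, over primary pairs.

**Theorem B (Clark's theorem).**

**(i)** *We have $(a,b)\in D_2$ if $a>1/\beta$. The same holds if $b<m$, provided that $a>m/\beta$ or $\gamma(\beta)$ is irrational. If $\gamma=\gamma(\beta)$ is rational, it holds for all $a$ when $b<u_{\gamma_1}u_\gamma^\infty$.*

**(ii)** *The maximal extremal pairs are exactly the primary pairs $(S,T)$ of $(0,u)$, $u\in\mathcal U$, with $S^\infty$ admissible. If $u$ begins with $0^{k-1}1$, these are the pairs*
$$\big(0^k\text{-max}(w),\ 0^{k-1}1\text{-min}(w)\big)$$
*with $w$ in the Farey tree with roots $0,u$ and $w^\infty$ admissible. If $\gamma(\beta)\in[\frac1{n+1},\frac1n)$, the members $u=0^{k-1}1$, $1\le k\le n$, of $\mathcal U$ give the balanced words $w=u_\gamma$, $0<\gamma\le\gamma(\beta)$. All other members have $k=n+1$.*

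**(iii)** *The nonempty windows $W_u$, $u\in\mathcal U$, partition $(m,1]$. Over $l_u/\beta<a\le r_u/\beta$, the boundary of $D_i$ follows $\Gamma_i^u$ until it meets the line $a=r_u/\beta$, and then runs up that line to height $r_u$.*

**(iv)** *For a descendant of such a pair $(0,u)$, each of $S^\infty$, $STS^\infty$, $ST^\infty$ is admissible exactly when it is at most $r_u/\beta$. If $S^\infty$ is admissible and $ST^\infty$ is not, the cut-off $r_u/\beta$ is the value of the greatest admissible sequence lexicographically between them.*

**Remark.** The arXiv version of [C, Theorem 5.1] states the clause on $b<m$ without the proviso in (i), and in that form it is false. Let $\beta$ be the golden ratio, so $m=1/\beta>2/5$. The hole $(1/5,2/5)$ contains $(\beta^{-3},\beta^{-2}]$. Its survivors therefore avoid both $001$ and $11$, so their digits alternate, and the hole is not in $D_2$. Theorem A gives the exact boundary in the excluded range. The exponent $k=n+1$ in (ii) is the one used in [C, §4].

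## 3. Two blocks

Call $n$ a *period* of a set of sequences if some member has a periodic tail of least period $n$. We use the following terms for such a set.

| $i$ | $i$-large | $i$-small |
|---|---|---|
| 0 | nonempty | empty |
| 1 | uncountable | countable |
| 2 | all large $n$ are periods | finitely many primes are periods |

Write $A\lesssim B$ if each member of $A$ shares a tail with a member of $B$. Then largeness passes from $A$ to $B$, and smallness from $B$ to $A$. Finite unions of small sets are small. We identify points with their expansions, so $(a,b)\in D_i$ means that $J(a,b)$ is $i$-large.

Fix reals $a<b$. In an infinite product of blocks $s$ and $t$, an *$s$-tail* is a tail beginning with a block $s$, and likewise for $t$. Let $\Omega(s,t)$ be the set of products with infinitely many blocks of each kind in which
$$\text{every $s$-tail is}\le a\qquad\text{and}\qquad\text{every $t$-tail is}\ge b .$$
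Admissibility is not required. Since $a<b$, the value of a member determines its first block, and hence all its blocks.

There is a symmetry that exchanges $s$ with $t$, $a$ with $b$, and $L$ with $R$, and reverses inequalities. We prove only one of any two symmetric assertions.

**Lemma 1.** *(a) If $a\le sts^\infty$ or $b\ge tst^\infty$, then $\Omega(s,t)$ is empty.*

*(b) Suppose that $a>sts^\infty$ and $b\le ts^\infty$, or that $a\ge st^\infty$ and $b<tst^\infty$. Then $\Omega(s,t)$ is uncountable. It is 2-large if $|s|$ and $|t|$ are coprime.*

*Proof.* (a) Any member has an $s$-tail $stz$ with $z>s^\infty$.

(b) In the first case choose $N\ge1$ with $sts^Nt^\infty\le a$. In a product $ts^{k_1}ts^{k_2}\cdots$ with all $k_j\ge N$, the $s$-tails are at most $sts^Nt^\infty$ and the $t$-tails are at least $ts^\infty$. So these uncountably many products lie in $\Omega(s,t)$.

If the lengths are coprime, every large $n$ is the length of a word $w=s^k(ts^N)^j$ with $1\le j\le|s|$ and $k\ge N$. Then $w^\infty$ is a tail of one of our products. For large $n$ it agrees with its shift by $|s|$ in the first $(k-1)|s|\ge n/2$ digits. If it had a period at most $n/2$, it would equal that shift and so equal $s^\infty$. But $w^\infty>s^\infty$, so its least period is $n$. ∎

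**Lemma 2 (going up).** *Let $(s',t')$ be a child of $(s,t)$. In any product of $s'$ and $t'$, each $s$-tail starting at or after the first block $s'$ is at most some $s'$-tail. The symmetric statement holds for $t$-tails. Hence $\Omega(s',t')\lesssim\Omega(s,t)$.*

*Proof.* An $s$-tail that is not an $s'$-tail has the form $sz$, where this $s$ ends a block $t'=T$. For $R$ there are none. For $L$ and $M$ we have $z\le T^\infty$.

For $L$, going back to the last block $s'$ gives an $s'$-tail $sT^jz\ge sz$. For $M$, we have $sz\le sT^\infty=S^\infty$, and every $s'$-tail is at least $S^\infty$. ∎

**Lemma 3 (going down).** *Let $\omega\in\Omega(s,t)$.*

- *(L) If $a<S^\infty$, then $\omega$ has a tail in $\Omega(s,T)$.*
- *(R) If $b>T^\infty$, then $\omega$ has a tail in $\Omega(S,t)$.*
- *(M) If $a\le ST^\infty$ and $b\ge TS^\infty$, then $\omega$ has a tail in $\Omega(S,T)$ or its blocks eventually alternate.*

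*Proof.* (L) If $stz$ is an $s$-tail, then $z<stz\le a<b$ by (1), so $z$ is an $s$-tail. Thus $tt$ never occurs after the first $s$, and a tail of $\omega$ is a product of $s$ and $T$. This product does not end in $TT\cdots$, because $S^\infty>a$. Part (R) is symmetric.

(M) Consider only tails starting at a block. One beginning with $ss$ is at most $sa<sT^\infty=S^\infty$. Symmetrically, one beginning with $tt$ exceeds $T^\infty$. So a tail in $[S^\infty,T^\infty]$ has the form $Sz$ or $Tz$. In the first case $S^\infty\le Sz\le a\le ST^\infty$, so $z\in[S^\infty,T^\infty]$ again. The second case is symmetric. Hence every tail in this interval is a product of $S$ and $T$.

It remains to find one such tail. Unless the blocks eventually alternate, $\omega$ contains $tss$ or $stt$, say $tss$. Then it has a $t$-tail $Tz$ in which $z$ is an $s$-tail. From $Tz\ge b\ge TS^\infty$ and $z\le a<T^\infty$ we get $z\in[S^\infty,T^\infty]$. ∎

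**Proposition 4.** *Let $a\in I(0,u)$ and $a<b$. Then $\Omega(0,u)$ is $i$-large if $b<\psi_i^u(a)$, and $i$-small if $b>\psi_i^u(a)$.*

*Proof.* **Suppose $b<\psi_i^u(a)$.** By Lemma 2 it suffices to reach a pair whose $\Omega$ is large. For $i=2$ we use only $L$ and $R$, which keep the two lengths coprime.

If the rule never stops, some pair visited has $b<ts^\infty$, and Lemma 1(b) applies. Suppose it stops at $(s,t)$, so that $a\ge S^\infty$. For $i=0$ we have $b<T^\infty$, so $S^\infty\in\Omega(s,t)$. For $i=1,2$ we have $b<TS^\infty$, and the second case of Lemma 1(b) applies to $(s,T)$.

**Suppose $b>\psi_i^u(a)$.** Then $b>\min H$ for every pair visited. By the table in Section 2, each move of the rule therefore satisfies the corresponding hypothesis of Lemma 3. Up to tails, the moves $L$ and $R$ lose nothing, and $M$ loses at most one periodic sequence.

If the rule never stops, some pair visited has $b>tst^\infty$, and its $\Omega$ is empty. So $\Omega(0,u)$ is empty for $i=0,2$ and countable for $i=1$.

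If the rule stops at $(s,t)$, then Lemma 3(M) applies, and it shows that $\Omega(s,t)$ is small:

- For $i=0$, the inequality $b>T^\infty$ excludes alternating blocks, and $\Omega(S,T)$ is empty by Lemma 1(a).
- For $i=1$, we have $a\le STS^\infty$, so $\Omega(S,T)$ is empty and $\Omega(s,t)$ is countable.
- For $i=2$, the frequency of the digit 1 in any product of $S$ and $T$ is its frequency in $S$, which lies in $(0,1)$. So every prime period divides $|S|$. ∎

## 4. First return, and proof of Theorem A

Let $Z_w$ be the set of points whose expansion begins with $w$. The images of both branches of $f$ start at 0. By induction, a nonempty $Z_w$ is therefore $w((0,e])$ for some $e\le1$, and $f^{|w|}=w^{-1}$ on it.

**Lemma 5.** *A nonempty window $W_u$ equals $Z_u\cap(0,u^\infty]$. The windows are disjoint, and their union is dense.*

*Proof.* Let $q=|u|$. On $Z_u$, the condition $f^q(y)\le y$ means $y\le u^\infty$. So for $q>1$ we must show that $g(y)=\min_{0<j<q}(f^j(y)-y)$ is positive on $Z_u$.

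This function is continuous and increasing, and it is positive at some point $y_0\le u^\infty$. If it is not positive throughout, it vanishes at some $y<y_0$. Then $y$ is periodic and is the least point of its cycle. This contradicts $f^q(y)<y$.

Disjointness holds by definition. Every interval contains some nonempty $Z_w$ bounded away from 0, and $f^{|w|}(y)<y$ near its left end. This gives density. ∎

Put $K(b)=\{x:f^n(x)\ge b\text{ for all }n\ge0\}$. Clearly $K(b)\subset J(a,b)$.

**Lemma 6 (reduction).** *Let $0\le a\le1/\beta$ and $a<b$.*

*(a) If $b>\beta a$, then $J(a,b)=K(b)$.*

*(b) If $\beta a\in W_u$, then $\Omega(0,u)\lesssim J(a,b)$. If also $b>l_u$, then $J(a,b)\lesssim K(b)\cup\Omega(0,u)$.*

*Proof.* (a) An orbit that visits $(0,a]$ is multiplied by $\beta$ until it lands in $(a,\beta a]\subset(a,b)$.

(b) Start a member of $\Omega(0,u)$ at a block 0. All its block tails then lie in $(0,\beta a]$. Indeed, $0z\le a$ gives $z\le\beta a$, and $uz\le\beta a\le u^\infty$ gives $z\le uz$.

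A 0-tail $0z$ is at most $a$, so it has digit 0 and misses the hole. A $u$-tail $uz$ lies in $(l_u,\beta a]\subset W_u$. Its orbit therefore reads $u$, and stays at or above $uz\ge b$ until it reaches $z$. So our sequence is the expansion of a survivor.

Now let $b>l_u$. A survivor outside $K(b)$ visits $(0,a]$. Any survivor $y\le\beta a$ is of one of two kinds:

- $y\le a$, so $y$ reads 0 and $f(y)\le\beta a$;
- $y\in[b,\beta a]\subset W_u$, so $y$ reads $u$ and $f^{|u|}(y)\le y\le\beta a$.

Its expansion is thus a product of 0 and $u$ obeying the inequalities that define $\Omega(0,u)$. It cannot end in $0^\infty$. If it ends in blocks $u$ only, that tail lies in $K(b)$. ∎

**Corollary 7.** *For $b>0$, the set $K(b)$ is $i$-large if $b<\tau_i$ and $i$-small if $b>\tau_i$.*

*Proof.* Form $\Omega(0,1)$ for the hole $(1/\beta,b')$, where $b'=(1+b)/\beta$. Then
$$K(b)\subset\Omega(0,1)\lesssim J(1/\beta,b')\lesssim K(b).$$
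The inclusion is immediate, since every expansion contains both digits infinitely often. The middle relation is Lemma 6(b). For the last, a survivor with digit 1 is mapped into $[b,1]$, and a point with digit 0 is increased by $f$. Now apply Proposition 4. ∎

*Proof of Theorem A.* Let $\beta a\in W_u$. Since $\psi_i^u(a)\ge\min H(0,u)=l_u$, the claim follows from Lemma 6(b), Proposition 4 and Corollary 7.

Next let $\beta a\le1$ lie in no window. By Lemma 6(a) and Corollary 7, it suffices to show that $J(a,b)$ is large when $b<\beta a$. Some window meets $(b,\beta a)$, and it ends before $\beta a$. Any window meeting the remaining gap lies inside that gap. So there is a window $W_v$ with $b<l_v<r_v<\beta a$. By the first case $J(r_v/\beta,b)$ is large, and it is contained in $J(a,b)$.

Finally let $1/\beta<a<1$. For large $N$, all tails of the sequences $10^{k_1}10^{k_2}\cdots$ with $k_j\ge N$ lie in $(0,a)$. A sequence whose tails all lie in $(0,1]$ is the expansion of its value, so these are survivors. They form a large set by the proof of Lemma 1(b). ∎

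## 5. Translation: proof of Theorem B

### The windows above $m$

**Lemma 8.** *The nonempty windows $W_u$, $u\in\mathcal U$, partition $(m,1]$. Each has $r_u<u^\infty$, and hence equals $Z_u$. Moreover $\tau_0=m$.*

*Proof.* For a Lyndon word $w$ containing a 1, we have $f^j(y)>y$ on $Z_w$ for $0<j<|w|$. So $W_w=Z_w\cap(0,w^\infty]$, and this is empty only if $Z_w$ is.

Walk down the Farey tree through the neighbours $\alpha\le\gamma(\beta)<\gamma$, writing $(v,u)=(u_\alpha,u_\gamma)$. We start at $(0,1)$. We pass to $(vu,u)$ if $(vu)^\infty$ is admissible, and to $(v,vu)$ otherwise. The words $u$ that occur are those of $\mathcal U$. We maintain the following condition, which holds at the start:
$$W_u\ne\emptyset,\qquad r_u<u^\infty,\qquad l_u\in Z_v,\qquad e:=f^{|v|}(l_u)\in[l_u,r_u].\tag{2}$$

Suppose $e>l_u$. Then $e\in W_u$, so $l_u\in Z_{vu}$ and $e':=f^{|vu|}(l_u)\le e$.

- If $e'\ge l_u$, then $(vu)^\infty\le l_u$. So $(vu)^\infty$ lies in $Z_{vu}$ and is admissible, and (2) holds for $(vu,u)$.
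- If $e'<l_u$, then $l_u<(vu)^\infty$ and $l_u\in W_{vu}$. This window must end where $W_u$ begins. Hence $Z_{vu}=W_{vu}=(l_{vu},l_u]$, and $(vu)^\infty$ is inadmissible. Since $l_{vu}=v\,l_u$, condition (2) holds for $(v,vu)$.

Thus the windows met so far partition $(l_u,1]$. If $e>l_u$ at every step, then
$$0<(1-\beta^{-|v|})(l_u-v^\infty)=l_u-vu0^\infty\le\beta^{-|vu|}\to0 .$$
Also $v^\infty\to m$, because $\alpha$ either reaches $\gamma(\beta)$ or tends to the irrational $\gamma(\beta)$. So $l_u\to m$.

If instead $e=l_u$ at some step, then $l_u=v^\infty=vu0^\infty$. Two windows cannot share a left end, so $Z_{vu}$ is empty. Every Farey word strictly between $\alpha$ and $\gamma$ contains $vu$ and so occurs in no expansion. Hence $\gamma(\beta)=\alpha$ and $l_u=m$, and the remaining windows are empty.

Finally, $m\in K(m)$. For $b>m$, finitely many of our windows cover $[b,1]$. On each, $f^{|u|}$ lowers points by at least $r_u-f^{|u|}(r_u)>0$. So $K(b)$ is empty, and $\tau_0=m$ by Corollary 7. ∎

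### Part (iii)

Replace the closed rectangle $\bar I\times H$ of a pair by the rectangles of its children $L$ and $R$, joined by the path listed for $\Gamma_i^u$. For $i=1$, also insert the rectangle of $M$ between the two segments. By the table, the pieces meet corner to corner.

Start from $(0,u)$ and repeat this in every rectangle. The diameters tend to 0, so the chains decrease to a monotone arc starting at $(l_u/\beta,l_u)$. Every rectangle contains a listed segment, so the arc is $\Gamma_i^u$. By the rule, it contains each point $(a,\psi_i^u(a))$. Hence $\psi_i^u$ is nondecreasing, and $\Gamma_i^u$ is its graph with the jumps filled in. Repeated moves $L$ show that $\psi_i^u(a)\to l_u$ as $a\downarrow l_u/\beta$.

Let $u\in\mathcal U$ and $\beta a\in W_u$. Then $\psi_i^u(a)\ge l_u\ge m\ge\tau_i$, so $\Psi_i(a)=\psi_i^u(a)$. If $u$ begins with $0^{k-1}1$, then $W_u\subset(\beta^{-k},\beta^{1-k}]$, so $a\le l_u\le\Psi_i(a)$. By Theorem A, $D_i$ therefore contains everything below this graph and nothing above it.

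The next window to the right starts at $r_u$, so the next arc starts at $(r_u/\beta,r_u)$. This gives the vertical segment. For $u=1$, that segment comes from the case $a>1/\beta$. ∎

### Part (iv)

Let $\eta$ be the expansion of $r_u/\beta$. Since $Z_u=W_u$, it is the greatest admissible sequence beginning with $0u$. Let $\xi$ be $S^\infty$, $STS^\infty$ or $ST^\infty$; each begins with $0u$. Both claims follow from
$$\xi\text{ admissible}\ \Longrightarrow\ \xi\le r_u/\beta\ \Longrightarrow\ \xi\preceq\eta\ \Longrightarrow\ \xi\text{ admissible}.$$

The first implication is clear. For the second, suppose $\xi\succ\eta$. At their first difference, the tail of $\xi$ exceeds $1/\beta$ and the tail of $\eta$ does not, so $\xi>\eta$.

For the third, note that every $S$-tail of $\xi$ is $\preceq\xi$. The first assertion of Lemma 2 holds in any base, and in base 3 numerical and lexicographic order agree. So, in blocks $0,u$, every 0-tail of $\xi$ is $\preceq\xi\preceq\eta$. A $u$-tail $y$ belongs to a 0-tail $0u^jy$, whence $0y\preceq0u^jy\preceq\eta$. Both $0y$ and $\eta$ begin with $0u$. Every tail starting in this block $u$ is therefore $\preceq$ a tail of $\eta$, and so $\preceq d$. Parry's criterion applies. ∎

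### Naming the words, and part (i)

Start with $(s,t)=(v,w)=(0,1)$. Let $L$ and $R$ act on $(s,t)$ as before, and let them send $(v,w)$ to $(v,vw)$ and $(vw,w)$ respectively. Then $(v,w)=(u_{\gamma_1},u_{\gamma_2})$, where $\gamma$ runs through $\mathbb Q\cap(0,1)$.

Write $t=1h$. The move $R$ keeps $h$, and $L$ replaces it by $hs$. By induction, $hs=vh$ and $ht=wh$. Therefore
$$S\text{ is a rotation of }u_\gamma,\qquad T^\infty=1u_\gamma^\infty,\qquad TS^\infty=1u_{\gamma_1}u_\gamma^\infty.\tag{3}$$
Substituting $u$ for 1 shows that the primary pairs of $(0,u)$ consist of rotations of the words of the Farey tree with roots $0,u$. Each further run of moves $L,R$ followed by $M$ substitutes the current pair into a primary pair of $(0,1)$. This is Clark's construction of Farey descendants.

For (i), the case $a>1/\beta$ is in Theorem A. For $m/\beta<a\le1/\beta$ we saw that $\Psi_2(a)\ge m$. For the rest, use $\Psi_2\ge\tau_2$ and run the rule for $\psi_0^1(1/\beta)$. If it never stops, then $\tau_2=\tau_0=m$. If it stops, then $S^\infty\le1/\beta$ is admissible by (iv), and (3) gives $m=\tau_0=u_\gamma^\infty$. In that case $\gamma(\beta)=\gamma$ is rational and $\tau_2=u_{\gamma_1}u_\gamma^\infty$. Since $u_{\gamma_1}u_\gamma^\infty<u_\gamma^\infty$ by (3), part (i) follows in both cases. ∎

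### Part (ii)

Let $(S,T)$ be a primary pair of $(0,u)$, with $u\in\mathcal U$ and $S^\infty$ admissible. Take $(a,b)=(S^\infty,T^\infty)$, so that $\beta a\in W_u$. By Lemmas 2 and 6, the cycle of $S^\infty$ survives, so $(a,b)$ is one of its gaps. If $u$ begins with $0^{k-1}1$, then $S$ begins with $0^k$ and $T$ with $0^{k-1}1$. Since they are adjacent, they are the rotations named in (ii).

The rule for $\psi_1^u(a)$ uses only $L$ and $R$, and stops with value $TS^\infty<b$. The proof of Proposition 4 thus shows that every member of $\Omega(0,u)$ ends in $S^\infty$. Also $K(b)$ is empty, since $b>l_u\ge m$. By Lemma 6, every survivor ends in this one cycle, so the gap is maximal.

Conversely, let $(a,b)$ be a maximal gap of a cycle $C$. Then $a\le1/\beta$, since otherwise we found orbits in $(0,a)$. The orbit of $m$ stays in $[m,1]$, so $b\ge m$. Moreover $b\ne m$, because the orbit of $b$ contains $a$. Lemma 6(a) now gives $\beta a\ge b>m$, so $\beta a\in W_u$ for some $u\in\mathcal U$.

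It suffices to find a primary pair of $(0,u)$ with $S^\infty\le a$ and $b\le T^\infty$. Such a pair is admissible by (iv), and maximality forces equality. Suppose there is none.

The primary pairs reached by many moves $L$ have $S^\infty<a$ and $T^\infty>l_u$, so $b>l_u$. By Lemma 6(b), $C$ then gives a member of $\Omega(0,u)$. Its blocks are eventually periodic, since values determine blocks. At every pair reached by $L$ and $R$ we have $a<S^\infty$ or $b>T^\infty$. Hence Lemma 3(L) or (R) can be applied forever. Each application lowers the number of blocks in a period, which is absurd.

Finally, $u_{1/k}=0^{k-1}1$ lies in $\mathcal U$ exactly when $k\le n$, and its tree consists of the $u_\gamma$ with $0<\gamma<1/k$. The other members of $\mathcal U$ lie between $1/(n+1)$ and $1/n$ in the Farey tree, so they begin with $0^n1$. ∎
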